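# Hierarchical hinges and the energy of a delaminating multi-ply plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bending of a plate made of $N$ bonded plies, in the variational model of Conti, Dondl and Orlik, which combines nonlinear elasticity with a Griffith cost for delamination. We determine the minimal energy, up to a factor $N^{o(1)}$, for all values of the toughness and of the number of plies.

We first prove a lower bound for the three-dimensional model, with no assumption on the delaminated set or on the deformation. We then match it by a hierarchical construction, in which the corners of a buckled hinge are themselves smaller buckled hinges. This improves the known upper bound by a power of $N$ in part of the phase diagram. In particular, when the plies are thin enough, the plate folds at almost the cost of one transverse crack, although transverse cracks are not allowed.

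## 1. Introduction

When a laminated sheet is folded, the plies on the inner side of the fold become too long. They detach and buckle, and the deformation concentrates in a hinge. This mechanism is exploited in the creasing of paperboard, see [3]. Its variational description is nonconvex and involves an unknown crack set, so a natural first question is how the minimal energy scales with the parameters.

Scaling laws have been a basic tool in the study of microstructure since [13]. They have been investigated for compressed films that blister or detach from a substrate [2, 4, 5], and in many other settings. For multi-ply plates, the problem was formulated by Conti, Dondl and Orlik [8]. They constructed planar hinges with a single generation of buckled layers and obtained a phase diagram of upper bounds. Their lower bounds cover most of these regimes, but require additional assumptions on the delaminated set. The scaling of the unrestricted minimum was left open.

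In this paper we solve this problem up to a subpolynomial factor. The answer differs from the phase diagram of [8].

### The model

The plate occupies $\Omega=(-L,L)\times(0,h)\times(0,w)$. The planes $\{x_2=jh/N\}$, $j=1,\dots,N-1$, divide it into $N$ plies. We consider deformations $u:\Omega\to\mathbb R^3$ of class $H^1$ in each ply, and denote by $J_u$ the part of the interfaces where the two traces differ. The energy is

$$\mathcal E(u)=\int_\Omega \operatorname{dist}^2(\nabla u,SO(3))\,dx+\gamma\,\mathcal H^2(J_u),\tag{1.1}$$

where the toughness $\gamma>0$ has the dimension of a length. Any density comparable to $\operatorname{dist}^2(\cdot,SO(3))$ leads to the same results.

Let $R_\theta$ be the rotation by $\theta$ in the $(x_1,x_2)$-plane. We call $u$ *admissible* if

$$u \text{ is a rigid motion with gradient } R_{\pm\alpha} \text{ on } \{\pm x_1>L/2\}.\tag{1.2}$$

Up to a reflection, this is the model of [8], where $w=1$. As there, injectivity is not part of the definition. We will keep track of it in the constructions.

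### Our results

Set $\bar\alpha=\alpha+\sqrt{\alpha h/L}$. We show that the minimal energy per unit width behaves like

$$\Phi=\min\left\{\frac{\alpha^2h^3}{L},\ \ \gamma h+\frac{\gamma^{3/4}h^{5/4}}{N^{1/4}}+\bar\alpha\,\frac{\gamma^{1/2}h^{3/2}}{N^{1/2}}+\frac{\bar\alpha^2h^3}{N^2L}\right\}.\tag{1.3}$$

In **Theorem 1** we prove that $\mathcal E(u)\ge c\,w\,\Phi$ for every admissible $u$. Two difficulties have to be overcome.

The first is that the crack may consist of many tiny pieces. We handle them by a rigidity estimate for small jump sets, Lemma 3.1. This is a nonlinear counterpart of the Korn–Poincaré inequality of Chambolle, Conti and Francfort [6]. We borrow from them the use of lines that avoid the crack, and from John [12] the idea of estimating both a map and its inverse. In two dimensions, quantitative rigidity in the presence of cracks was established by Friedrich and Schmidt [10].

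The second is to show that long cracks cannot soften the plate unless the plies rotate by a definite amount. For this we follow the curves that are mapped onto straight lines. When the rotations are small, most of these curves miss the cracks.

In **Theorem 2** we give the matching upper bound. A block of thickness $T$ that turns by an angle of order $\theta$ has an excess length of order $\theta T$. As in [8], we split it into $n$ sub-blocks, which store this length along polygons of extent $T/\theta$. The new point is that each corner of these polygons poses the original problem at thickness $T/n$, so the procedure can be repeated. Most interfaces then open only along very short segments. Each generation costs a constant factor, and optimizing their number gives a loss $\exp(C\sqrt{\log N})$. Corrections of this form are known for infinite-order laminates [14].

### Plan of the paper

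In Section 2 we fix our assumptions and state the main results. Section 3 collects the rigidity estimates. We prove Theorem 1 in Section 4 and Theorem 2 in Section 5.

## 2. Setup and main results

**Notation 2.1.** The symbols $c,C$ denote positive universal constants, which may change from line to line. We write $d_u=\operatorname{dist}(\nabla u,SO(3))$. A rigid motion is a map $\mathsf a(x)=Rx+b$ with $R\in SO(3)$. A deformation is *planar* if it has the form $(u_1(x_1,x_2),u_2(x_1,x_2),x_3)$, and *injective* if it is one-to-one on the union of the open plies.

**Hypothesis A (Geometry).** We have $0<\alpha\le\pi/4$, $w\ge h$ and $L\ge C_0h$, where $C_0$ is a sufficiently large universal constant. The parameters $\gamma>0$ and $N\ge1$ are arbitrary.

We set $N_*=\min\{N,\lceil h/\gamma\rceil\}$ and $\hat\alpha=\alpha+h/L$, and define

$$D(a,n)=n\Big(\gamma h+\frac{\gamma^{3/4}h^{5/4}}{N^{1/4}}\Big)+a\,\frac{\gamma^{1/2}h^{3/2}}{N^{1/2}}+\frac{a^2h^3}{N^2L}.$$

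Thus $\Phi=\min\{\alpha^2h^3/L,\ D(\bar\alpha,1)\}$.

**Theorem 1.** *Assume Hypothesis A. Then every admissible $u$ satisfies $\mathcal E(u)\ge c\,w\,\Phi$.*

**Theorem 2.** *Assume Hypothesis A, and let $k\ge1$ be an integer.*

1. *There is a planar admissible $u$ with*
$$\mathcal E(u)\le C^k\,w\,\min\{\alpha^2h^3/L,\ D(\bar\alpha,N_*^{1/k})\}.$$
2. *If $L\ge C^kh$, there is a planar, admissible and injective $u$ satisfying the same bound with $\hat\alpha$ in place of $\bar\alpha$.*

**Corollary 2.2.** *Under Hypothesis A,*

$$c\,w\,\Phi\ \le\ \inf\mathcal E\ \le\ \exp\big(C\sqrt{\log 2N_*}\big)\,w\,\Phi .\tag{2.1}$$

*The same holds for the infimum over planar deformations. It also holds for the infimum over injective deformations, provided that $L\ge h\exp(C\sqrt{\log 2N_*})$ and that either $\alpha L\ge h$ or $\gamma NL^4\ge h^5$.*

*Proof.* Take $k=\lceil\sqrt{\log 2N_*}\rceil$. Under either of the last two conditions, $D(\hat\alpha,n)\le CD(\bar\alpha,n)$. ∎

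The factor in (2.1) cannot be replaced by a constant. Indeed, $\Phi\le C\gamma h$ when $N\ge h/\gamma$, while the following holds.

**Proposition 2.3.** *Fix $\alpha,h,L,w$ as in Hypothesis A. Then $\gamma^{-1}\inf_N\inf\mathcal E\to\infty$ as $\gamma\to0$.*

**Remark 2.4 (Sharpness up to constants).** Theorems 1 and 2 match up to constants whenever the minimum in (1.3) is attained by its first entry. They also do so whenever the last two terms of $D(\bar\alpha,1)$ exceed the first two by a fixed power of $N_*$, since $k$ can then be kept bounded.

**Remark 2.5 (Comparison with [8]).** After the onset of delamination, the phase diagram of [8] has a regime with energy $\alpha^{1/3}\gamma^{2/3}h^{4/3}$. This term is absent from (1.3). For example, take
$$h=w=1,\qquad L=N,\qquad \gamma=N^{-4},\qquad \alpha=N^{-1/2}.$$
These parameters lie in that regime, and the bound of [8] is of order $N^{-17/6}$. Theorem 1 and Theorem 2 with $k=4$ show that the minimal energy is of order $N^{-3}$ as $N\to\infty$, with or without injectivity.

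At the other extreme, for $N\ge h/\gamma$ the law becomes $\min\{\alpha^2h^3/L,\gamma h\}$. This is the energy of a plate that may either bend or break across its thickness.

**Remark 2.6 (What is not proved).** We do not identify the exact order of the subpolynomial correction. Nor do we claim that Theorem 1 is sharp among injective maps outside the range given in Corollary 2.2.

## 3. Preliminary estimates

A *box of size $r$* is a box parallel to the axes, with side lengths in $[r,20r]$. By the rigidity theorem of Friesecke, James and Müller [11] and Poincaré's inequality, for every such box $B$ and every $u\in H^1(B;\mathbb R^3)$ there is a rigid motion $\mathsf a$ with

$$\|\nabla u-\nabla\mathsf a\|_{L^2(B)}+r^{-1}\|u-\mathsf a\|_{L^2(B)}\le C\|d_u\|_{L^2(B)}.\tag{3.1}$$

We will also use the following elementary fact.

> **(F)** If an affine map is bounded by $\varepsilon r$ on a quarter of a cube or square of side $r$, then it is bounded by $C\varepsilon r$ on all of it, and its gradient is at most $C\varepsilon$.

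### 3.1 Rigidity in the presence of a small crack

**Lemma 3.1.** *There are $\varepsilon_0,\delta_0\in(0,1)$ with the following property. Let $B$ be a box of size $r$, and let $u$ be $H^1$ on each of the slabs into which finitely many planes $\{x_2=\mathrm{const}\}$ cut $B$. Suppose that*
$$\mathcal H^2(J_u\cap B)\le\varepsilon_0r^2,\qquad \delta:=r^{-3/2}\|d_u\|_{L^2(B)}\le\delta_0 .$$
*Then there is a rigid motion $\mathsf a$ such that $|u-\mathsf a|\le Cr\delta$ outside a subset of $B$ of measure at most $r^3/100$.*

*Proof.* Let $r=1$. The argument works with any positive upper bound in place of $\delta$. The case $\delta=0$ therefore follows by a limit, and we assume $\delta>0$. We write $o(1)$ for quantities that tend to zero uniformly as $\varepsilon_0,\delta_0\to0$.

**Step 1: Lipschitz truncation.** For $x\in B$ and $\rho\le40$, let $P=P_\rho(x)=B\cap(x+(-\rho,\rho)^3)$. If $\mathcal H^2(J_u\cap P)\le c\rho^2$ with $c$ small, at least half of the segments crossing $P$ in direction $e_2$ miss $J_u$. Let $\bar u(x_2)$ be the average of $u$ over these segments at height $x_2$. Then $\bar u$ is absolutely continuous, with derivative the corresponding average of $\partial_2u$. Poincaré's inequality on the sections $\{x_2=\mathrm{const}\}$ bounds $u-\bar u$. Together these facts give
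$$\int_P|u-u_P|\le C\rho\int_P|\nabla u|,\tag{3.2}$$
where $u_P$ is the mean of $u$ on $P$.

Let $A$ be the set of Lebesgue points $x$ of $u$ such that, for all $\rho\le40$,
$$\mathcal H^2(J_u\cap P_\rho(x))\le c\rho^2,\qquad \int_{P_\rho(x)}d_u\le|P_\rho(x)|.$$
Summing (3.2) over dyadic scales shows that $u|_A$ is $C$-Lipschitz. By Vitali's covering theorem, $B\setminus A$ is covered by a set of measure at most $C\delta$ and a union $\omega$ of balls whose radii satisfy $\sum\rho_i^2\le C\varepsilon_0$.

We extend $u|_A$ to a Lipschitz map and mollify it at a sufficiently small scale. This gives a smooth $v:\mathbb R^3\to\mathbb R^3$ with
$$|\nabla v|\le C,\qquad |v-u|\le\delta\ \text{ on }A,\qquad \int_{B\setminus\omega}d_v\le C\delta .\tag{3.3}$$
In particular $\int_Bd_v^2=o(1)$. By (3.1) and the Lipschitz bound, after composing $u$ and $v$ with a rigid motion we have
$$\|v-\mathrm{id}\|_{L^\infty(B)}=o(1),\qquad \int_B|\det\nabla v-1|=o(1).\tag{3.4}$$

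**Step 2: most distances are almost not increased.** We parametrize lines by their direction and their orthogonal offset, with the product measure. If a set of lines has measure $\kappa$, then the pairs of points of $B$ lying on one of these lines have measure at most $C\kappa$.

Let $\Lambda\ge1$. The lines that meet $\omega$ have measure at most $C\varepsilon_0$. By (3.3), the lines along which the integral of $d_v1_{B\setminus\omega}$ exceeds $\Lambda\delta$ have measure at most $C/\Lambda$. For $x,y\in B$ on any other line,
$$|v(x)-v(y)|\le|x-y|+\Lambda\delta.\tag{3.5}$$

**Step 3: most distances are almost not decreased.** Let $B'$ be the box of points of $B$ whose distance from $\partial B$ exceeds $\|v-\mathrm{id}\|_{L^\infty(B)}$. The degree of $v|_B$ is one on $B'$, so every point of $B'$ has a preimage in $B$. Let $G\subset B'$ be the set of regular values with exactly one preimage in $B$. The area formula and (3.4) give $|G|\ge|B|-o(1)$.

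Fix a direction $\nu$, and let $\pi$ be the orthogonal projection onto $\nu^\perp$. We apply Sard's theorem and the coarea formula to $\pi\circ v$, and recall that $v(\omega)$ is covered by balls of radii $C\rho_i$. Outside a set of lines $\ell$ parallel to $\nu$ of measure $C(\varepsilon_0+1/\Lambda)$, we find that $\pi(\ell)$ is a regular value of $\pi\circ v$ and
$$\int_{B\cap v^{-1}(\ell)}d_v\,d\mathcal H^1\le\Lambda\delta .$$

Take such a line, and two distinct points $p=v(x)$, $q=v(y)$ of $G\cap\ell$, with $x,y\in B$. Since $[p,q]\subset B'$, the set $B\cap v^{-1}([p,q])$ is a compact one-dimensional manifold with boundary $\{x,y\}$. It therefore contains an arc joining $x$ and $y$.

Orient this arc by the unit tangent $\tau$ that is a positive multiple of $(\operatorname{adj}\nabla v)\nu$. Then $\nabla v\,\tau$ is parallel to $\nu$, and $\nu\cdot\nabla v\,\tau$ has the sign of $\det\nabla v$. Where $d_v<1$, this quantity is at least $1-d_v$, and elsewhere it is at least $-C$. Hence $\nu\cdot\nabla v\,\tau\ge1-Cd_v$ along the whole arc. Integrating, we obtain
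$$|v(x)-v(y)|\ge|x-y|-C\Lambda\delta.\tag{3.6}$$
The pairs $(p,q)$ covered by this argument have measure at least $|B|^2-C/\Lambda-o(1)$. By the area formula and (3.4), the same is true of the corresponding pairs $(x,y)$.

**Step 4: conclusion.** Call a pair *tight* if it satisfies (3.5) and (3.6). Fix $\Lambda$ large, and then $\varepsilon_0,\delta_0$ small. By Fubini's theorem there are points $x^0,\dots,x^3$ with the following properties:

- they lie within distance $1/100$ of the vertices of a regular tetrahedron of side $1/2$ in $B$;
- they are pairwise tight;
- every $x\in B$ outside a set of measure $1/200$ is tight with each of them.

The Gram matrices of $(v(x^i)-v(x^0))_i$ and $(x^i-x^0)_i$ differ by at most $C\delta$. By (3.4), the two triples have the same orientation. So there is a rigid motion $\mathsf a$ with $|v(x^i)-\mathsf a(x^i)|\le C\delta$ for all $i$. If $x$ is tight with all four points, polarization gives
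$$\big|(v(x)-v(x^0))\cdot(v(x^i)-v(x^0))-(x-x^0)\cdot(x^i-x^0)\big|\le C\delta,\qquad i=1,2,3.$$
Hence $|v(x)-\mathsf a(x)|\le C\delta$. Since $|B\setminus A|=o(1)$, the claim follows from (3.3). ∎

### 3.2 Regularization at the scale of a ply

For the rest of this section, $h=w=1$ and $u$ is admissible. We extend $u$ rigidly to $\Sigma=\mathbb R\times(0,1)^2$ and compose it with a rotation, so that $\nabla u=I$ for $x_1<-L/2$ and $\nabla u=R_{2\alpha}$ for $x_1>L/2$. We set

$$t=\frac1N,\qquad E=\int_\Sigma d_u^2,\qquad m=\mathcal H^2(J_u),\qquad \Theta^2=E\,\big(L+N(1+m)\big).$$

We divide $\Sigma$ into *grid cubes* $Q$ of side $t$. Each lies in one ply, and we let $\mathsf a_Q$ be the rigid motion given by (3.1).

**Lemma 3.2.** *There are a set $K$, consisting of at most $Cm/t^2$ closed grid squares in the interfaces, and a map $v\in C^\infty(\Sigma\setminus K;\mathbb R^3)$ such that, on each grid cube $Q$,*
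$$|v-\mathsf a_Q|+t|\nabla v-\nabla\mathsf a_Q|+t^2|\nabla^2v|\le Ct^{-1/2}\|d_u\|_{L^2(3Q\cap\Sigma)} .\tag{3.7}$$
*In particular, $v=u$ for $|x_1|\ge L/2+2$, and $\int_\Sigma d_v\le C(LE)^{1/2}$.*

*Proof.* Call a face of the grid *broken* if more than half of it belongs to $J_u$. Let $K$ be the union of the closed faces that lie in the same interface as a broken face and touch it.

Suppose that $Q,Q'$ share an unbroken face. The traces of $u$ agree on half of it. By (3.1), the trace inequality and (F),
$$|\mathsf a_Q-\mathsf a_{Q'}|+t|\nabla\mathsf a_Q-\nabla\mathsf a_{Q'}|\le Ct^{-1/2}\|d_u\|_{L^2(Q\cup Q')}\quad\text{on }3Q.\tag{3.8}$$
Here we used that a rotation is determined by its action on two orthonormal vectors.

For the $j$-th ply, put $v^j(x)=\sum_Q\varphi_Q(x_1,x_3)\mathsf a_Q(x)$, where the sum runs over its cubes. The functions $\varphi_Q$ form a smooth partition of unity at scale $t$, and $\varphi_Q$ is supported within distance $t/4$ of the base of $Q$.

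Let $\chi_j(x_1,x_3)$ be a cutoff at scale $t$ that vanishes on the broken faces at the top of this ply, and equals one outside $K$ on that interface. Let $\vartheta_j(x_2)$ be a cutoff at scale $t$ that vanishes near the bottom of the ply and equals one near its top. In the $j$-th ply we define
$$v=v^j+\chi_j\vartheta_j\,(v^{j+1}-v^j),$$
with $v=v^N$ in the last one. Near a point of the upper interface not in $K$, we have $v=v^{j+1}$ on both sides, so $v$ is smooth there. Estimate (3.7) follows from (3.8). It yields $\int d_v^2\le CE$, and the last assertion follows from the Cauchy–Schwarz inequality. ∎

### 3.3 Rotations along a family of paths

**Lemma 3.3.** *For $y$ in a measurable set $Y\subset(0,1)^2$, let $\Gamma_y(s)=(s,\zeta_y(s))$, $-\infty<s<b_y$, be a path in $\Sigma\setminus K$ with $|\zeta_y'|\le1$, depending measurably on $y$. Assume that*
$$|\{y\in Y:\ b_y>s,\ \zeta_y(s)\in S\}|\le2|S|\qquad\text{for all }s\text{ and all Borel sets }S.\tag{3.9}$$
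*Then*
$$\int_Y\ \sup_{s<b_y}|\nabla v(\Gamma_y(s))-I|\,dy\le C\Theta .$$

*Proof.* We use the intervals $I=[s_I,s_I+r)$ with $s_I\in r\mathbb Z$ and $r=2^it\le1$, $i\ge0$. The largest such length, $r_*$, exceeds $1/2$. Fix $y$. When $s_I<b_y$, set
$$x_I=\Gamma_y(s_I),\qquad B_I=\Sigma\cap\big(x_I+(-10r,10r)^3\big),\qquad \delta_I=r^{-3/2}\|d_u\|_{L^2(B_I)}.$$
Then $B_I$ is a box of size $r$. Call $I$ *cracked* if $\mathcal H^2(J_u\cap B_I)>\varepsilon_0r^2$. Let $n_r(y)$ be the number of cracked intervals of length $r$, and let $\sigma_r(y)^2=\sum_{|I|=r}\delta_I^2$. By (3.9) and Fubini's theorem,
$$\int_Yn_r\,dy\le Cm,\qquad \int_Y\sigma_r^2\,dy\le\frac{CE}{r}.\tag{3.10}$$

Fix $s_0<b_y$. We mark the cracked intervals with $s_I\le s_0$, and also the interval of length $t$ containing $s_0$. Starting from length $r_*$, we halve an interval $I$ with $|I|>t$ whenever $3I$ contains a marked interval of length at most $|I|$. If $I$ satisfies this condition, so does its parent. We call the resulting intervals with $s_I\le s_0$ *leaves*. They have the following properties.

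- A leaf longer than $t$ is not cracked, and the leaf containing $s_0$ has length $t$.
- Adjacent leaves have lengths in ratio at most two. Otherwise the parent $I'$ of the shorter one would satisfy $3I'\subset3I$, where $I$ is the longer one, and $I$ would have been halved.
- For $r<r_*$, there are at most $6\big(1+\sum_{r'\le2r}n_{r'}\big)$ leaves of length $r$.
- At most $CL$ leaves of length $r_*$ have $\delta_I\ne0$.

We assign a rotation $R_I$ to each leaf. If $|I|=t$, we take $R_I=\nabla\mathsf a_Q$, for a grid cube whose closure contains $x_I$. If $|I|>t$ and $\delta_I\le\delta_0$, we take the gradient of the rigid motion given by Lemma 3.1 on $B_I$. Otherwise we take any rotation. We claim that adjacent leaves satisfy
$$|R_I-R_{I'}|\le C(\delta_I+\delta_{I'}).\tag{3.11}$$

If both have length $t$, this follows by integrating the bound (3.7) on $\nabla^2v$ along the path. If a leaf longer than $t$ has $\delta_I>\delta_0$, it is trivial. In the remaining cases, let $r$ be the smaller length. There is a cube of side $r$ in $B_I\cap B_{I'}$ on three quarters of which each of the two rigid motions is within $Cr(\delta_I+\delta_{I'})$ of $u$. For $r=t$, this is the grid cube $Q$ above. Then (F) gives (3.11).

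Far to the left, $R_I$ is the identity. We sum (3.11), use (3.7) in the last leaf, and apply the Cauchy–Schwarz inequality at each scale:
$$|\nabla v(\Gamma_y(s_0))-I|\le CL^{1/2}\sigma_{r_*}+C\sum_{r<r_*}\Big(1+\sum_{r'\le2r}n_{r'}\Big)^{1/2}\sigma_r .$$
The right-hand side does not depend on $s_0$. By (3.10), its integral over $Y$ is at most
$$C(LE)^{1/2}+C\sum_{i\ge0}\big((i+2)(1+m)\big)^{1/2}\,(2^{-i}NE)^{1/2}\le C\Theta .\qquad∎$$

## 4. Proof of Theorem 1

We divide the argument into the following steps.

**Step 0: reduction to a square cross-section.** The plate contains at least $w/(2h)$ disjoint strips of width $h$. It suffices to bound the energy of each of them. After rescaling we may thus assume $h=w=1$, and we adopt the notation of Section 3.2. We may also assume
$$E\le c_0\,\alpha^2/L,\tag{4.1}$$
with a small universal constant $c_0$, since otherwise there is nothing to prove. We will show that
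$$m\ge\varepsilon_0,\qquad E\ge\frac{c}{Nm}\Big(\alpha^2+\frac\alpha L+\frac1{m^2}\Big).\tag{4.2}$$

**Step 1: the size of the crack.** Suppose that $m<\varepsilon_0$. We apply Lemma 3.1 to the boxes $(j-1,j+1)\times(0,1)^2$, $j\in\mathbb Z$, and compare consecutive rotations as in (3.11). Summing gives $\alpha\le C(LE)^{1/2}$, which contradicts (4.1). Hence $m\ge\varepsilon_0$.

**Step 2: bending of the plies.** We apply Lemma 3.3 to the straight lines $s\mapsto(s,y)$ that do not lie in an interface. With $g(y)=\sup_s|\nabla v(s,y)-I|$, we obtain
$$\int_{(0,1)^2}g\,dy\le C\Theta.\tag{4.3}$$
Since $g\ge|R_{2\alpha}-I|$, it follows that $\alpha\le C\Theta$. Then (4.1) gives $EL\le Cc_0\Theta^2$, and this term can be absorbed in the definition of $\Theta$. Therefore
$$c\,\alpha^2\le\Theta^2\le CENm.\tag{4.4}$$

**Step 3: the excess length.** A rotation $R$ satisfies $1-R_{11}=\frac12|Re_1-e_1|^2$. Comparing $\nabla v$ with a nearest rotation, we get
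$$|\partial_1v_1-1|\le d_v+C|\nabla v-I|^2 .$$
The function $f(y)=v_1(L,y)-v_1(-L,y)-2L$ is affine, with $|\nabla f|=\sin2\alpha$. We integrate the last inequality in $x_1$ and use (4.3), Lemma 3.2 and Chebyshev's inequality. This shows that $|f|\le C(LE)^{1/2}+CL\Theta^2$ on half of the square. By (F) and (4.1),
$$\Theta^2\ge c\,\alpha/L.\tag{4.5}$$

**Step 4: small rotations do not soften the plate.** Let $\lambda=c_1/(1+m)$. We prove that, for sufficiently small universal constants $c_1,c_2$,
$$\Theta\le c_2\lambda\quad\Longrightarrow\quad\alpha\le C(LE)^{1/2}.\tag{4.6}$$

Assume $\Theta\le c_2\lambda$. Call $j\in\mathbb Z$ *sound* if the cube $Q_j=(j,j+1)\times(0,1)^2$ satisfies $\mathcal H^2(J_u\cap Q_j)\le\varepsilon_0$. Let $\delta_j=\|d_u\|_{L^2(3Q_j\cap\Sigma)}$, so that $\delta_j\le\Theta\le\delta_0$. By (3.1) and (3.7), $\|u-v\|_{L^2(Q_j)}\le C\delta_j$. For sound $j$, Lemma 3.1 thus provides a rigid motion $\mathsf a_j$ with
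$$|v-\mathsf a_j|\le C\delta_j\quad\text{in }Q_j,\text{ outside a set of measure }1/50.\tag{4.7}$$

Put $\nu_j=\nabla\mathsf a_j\,e_1$. By (4.3), there is a line with $g(y)\le C\Theta$ that contains two points satisfying (4.7) at distance at least $1/2$. Comparing $v$ and $\mathsf a_j$ at these points gives
$$|\nu_j-e_1|\le C\Theta.\tag{4.8}$$

Let $j<j'$ be consecutive sound indices, so that $j'-j\le1+m/\varepsilon_0$. We claim that
$$|\nu_j-\nu_{j'}|\le C\varepsilon,\qquad\text{where }\ \varepsilon=\delta_j+\delta_{j'}+\int_{(j,j'+1)\times(0,1)^2}d_v .\tag{4.9}$$
Summing (4.9) over all such pairs gives $|R_{2\alpha}e_1-e_1|\le C(LE)^{1/2}$, which is (4.6).

To prove (4.9), we compose with a rotation by an angle at most $C\Theta$ and with a translation, so that the first component of $\mathsf a_j$ is $x_1$. Then $\nu_j=e_1$, and (4.8) and Lemma 3.3 remain valid with larger constants. Choose sections $s_-\in(j,j+1)$ and $s_+\in(j',j'+1)$ on which (4.7) fails only on a set of area at most $1/50$. Define the affine function
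$$f(y)=e_1\cdot\mathsf a_{j'}(s_+,y)-s_+ .$$

▷ *Upper bound on $f$.* We integrate $\partial_1v_1\le1+d_v$ along straight lines from $s_-$ to $s_+$. By (4.7) and Chebyshev's inequality,
$$f\le C\varepsilon\quad\text{outside a set of area }3/50.\tag{4.10}$$

▷ *The preimages of straight lines.* Write $v'=(v_2,v_3)$ and $\nabla'=(\partial_2,\partial_3)$, and consider the open set
$$\mathcal G=\{x\in\Sigma\setminus K:\ |\nabla v(x)-I|<\lambda\}.$$
For $y$ not on an interface, put $\zeta_y(s)=y$ for $s\le s_-$. For $s>s_-$, solve
$$\zeta_y'=-(\nabla'v')^{-1}\partial_1v'\quad\text{at }(s,\zeta_y(s)),$$
as long as the path stays in $\mathcal G$ and $s<s_+$. Let $b_y\in[s_-,s_+]$ be the final time, with $b_y=s_-$ if $(s_-,y)\notin\mathcal G$.

We have $|\zeta_y'|\le2\lambda$, and $v'$ is constant along the solution. The flow is injective, with Jacobian
$$\frac{\det\nabla'v'(s_-,y)}{\det\nabla'v'(s,\zeta_y(s))}\in[1/2,2].$$
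Hence (3.9) holds. We discard three sets of initial points.

1. Those for which $|\nabla v-I|\ge\lambda/2$ somewhere on the path. By Lemma 3.3, their area is at most $C\Theta/\lambda\le Cc_2$.
2. Those within distance $2\lambda(s_+-s_-)$ of the boundary of the square. Their area is at most $Cc_1$.
3. Those whose path tends to a point of $K$ as $s\uparrow b_y$.

To estimate the third set, enlarge each square of $K$ by $t$ in the directions $e_1,e_3$ and by $2\lambda t$ in the direction $e_2$. The resulting set has volume at most $C\lambda tm$. Each path in question stays in it for $s\in(b_y-t,b_y)$. By (3.9), the area of the third set is at most $C\lambda m\le Cc_1$.

We choose $c_1,c_2$ so that the total discarded area is at most $1/10$. Every remaining path has its endpoint in $\mathcal G$, and therefore reaches $s_+$.

▷ *Lower bound on $f$.* On $[s_-,s_+]$, the derivative of $v\circ\Gamma_y$ along such a path is a positive multiple of $e_1$, of length at least $1-d_v$. Thus
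$$v_1(s_+,\zeta_y(s_+))-v_1(s_-,y)\ge s_+-s_--\int_{s_-}^{s_+}d_v(\Gamma_y(s))\,ds .$$
By (3.9), we can discard a further area $4/50$ so that (4.7) holds at both endpoints and the last integral is at most $C\varepsilon$. The endpoints $\zeta_y(s_+)$ of the surviving paths fill an area of at least $2/5$, and on this set $f\ge-C\varepsilon$.

Together with (4.10), this gives $|f|\le C\varepsilon$ on a set of area at least $1/3$. By (F), $|\nabla f|\le C\varepsilon$. Finally, $e_1\cdot\nu_{j'}\ge0$ by (4.8), and $|\nabla f|^2=1-(e_1\cdot\nu_{j'})^2$. Hence $|\nu_{j'}-e_1|^2\le2|\nabla f|^2$, which proves (4.9).

**Step 5: conclusion.** By (4.1) and (4.6), we have $\Theta\ge c/(1+m)\ge c/m$. Together with (4.4) and (4.5), this proves (4.2). Consequently,
$$E+\gamma m\ge\gamma m+\frac{c\,\bar\alpha^2}{Nm}+\frac c{Nm^3},\qquad \varepsilon_0\le m\le NL .$$
The two constraints on $m$ give the lower bounds $c\gamma$ and $c\bar\alpha^2/(N^2L)$. Young's inequality gives $c\bar\alpha(\gamma/N)^{1/2}$ and $c\gamma^{3/4}N^{-1/4}$. Hence $\mathcal E(u)\ge cD(\bar\alpha,1)$, and Theorem 1 is proved. ∎

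**Proof of Proposition 2.3.** If the assertion fails, there are admissible maps $u_i$, with arbitrary numbers of plies, such that $\int d_{u_i}^2\to0$ and $\mathcal H^2(J_{u_i})$ is bounded. We translate them so that they coincide on the left end. Since $D_1u_i$ has no singular part, they are bounded in $L^2$.

By Ambrosio's compactness theorem [1, Thm. 4.36], a subsequence converges a.e. to some $u\in GSBV$ with $\mathcal H^2(J_u)<\infty$ and $\nabla u\in L^2$. The limit satisfies (1.2) and is $1$-Lipschitz in $x_1$. In particular it is bounded, and belongs to $SBV$.

We may assume that the measures $\mathcal H^2|_{J_{u_i}}$ converge weakly$^*$ to a finite measure. For a.e. $x$, this measure gives mass $O(r^3)$ to the closed cube of side $r$ centred at $x$. For small $r$, Lemma 3.1 therefore applies on this cube to all $u_i$ with $i$ large. In the limit, $u$ equals a rigid motion on $99\%$ of the cube. By approximate differentiability and (F), $\nabla u(x)\in SO(3)$.

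By the theorem of Chambolle, Giacomini and Ponsiglione [7], an $SBV$ map with $\mathcal H^2(J_u)<\infty$ and $\nabla u\in SO(3)$ a.e. is rigid on each piece of a Caccioppoli partition. We merge pieces carrying the same rigid motion. Distinct rigid motions agree at most on a line, so the interfaces lie in $J_u$ up to a null set. As $u$ is Lipschitz in $x_1$, their normals are orthogonal to $e_1$. Every piece is thus a cylinder in direction $e_1$, which contradicts (1.2). ∎

## 5. Proof of Theorem 2

All deformations in this section are planar, and we regard them as maps of $(x_1,x_2)$ into $\mathbb R^2$. The ply thickness is $t$, and points of the target are denoted by $z$. We first construct the hinges, and then assemble them in Section 5.2.

### 5.1 Hinges

For $\theta\in(0,\pi/3]$ we write
$$p=\tan\theta,\qquad A_\eta(z_1)=p|z_1|+\eta\sec\theta .$$
The graph of $A_\eta$ is a V at distance $\eta$ from the graph of $A_0$.

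**Definition 5.1.** Let $T\in t\mathbb N$, $\mu\ge40$ and $s=\mu T/(2\sin\theta)$. A *$(\theta,T,\mu)$-hinge* is an injective deformation $u$ of $\mathbb R\times(0,T)$ such that, for some $\ell\in(0,s]$,

- $u(x)=R_{\pm\theta}\big(x_1\pm(s-\ell),\,x_2\big)$ for $\pm x_1\ge\ell$;
- the *core*, that is, the image of the open plies over $|x_1|<\ell$, lies in the triangle $\{A_0(z_1)<z_2<\mu T\}$.

We call $s$ the *size* of the hinge.

A hinge turns the strip by $2\theta$, and it lies entirely in the wedge bounded by the outer faces of its two arms. Reflecting both the reference configuration and the target gives a hinge turning the other way. We will use two operations on polygonal graphs with slopes in $[-\sqrt3,\sqrt3]$.

▷ *Insertion.* Take the strip of thickness $T$ whose midline is such a graph. Suppose that a corner turns by $\pm2\theta$. We remove the part of the strip between the two cross-sections at distance $s$ from the outer vertex, and put the core of a $(\theta,T,\mu)$-hinge in its place. The straight parts are parametrized by rigid motions. The material length changes by
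$$2\ell-2s+T\tan\theta\le T\tan\theta.\tag{5.1}$$
The core lies within distance $3s$ of the corner of the midline.

We do this at all corners. If their horizontal distances are at least ten times the largest size, the resulting deformation is injective. Indeed, two points with the same image must then belong to one core or to its two adjacent straight parts, and there the map is the restriction of a hinge.

▷ *Rounding.* Let $F_\eta$ be obtained, by taking maxima and minima, from finitely many affine functions. Assume that their slopes are fixed and that their graphs move upwards with normal speed at least one as $\eta$ increases. Then, for $\eta'>\eta$,
$$F_{\eta'}(z_1+a_1)\ge F_\eta(z_1)+a_2\qquad\text{whenever }|a|\le\eta'-\eta.\tag{5.2}$$
Indeed, this holds for each affine function and is preserved by maxima and minima. It is also preserved by convolution.

Let $f_\eta$ be the convolution of $F_\eta$ with an even mollifier of radius $\rho$. We assume that $\rho$ is at most a quarter of the horizontal distance between corners. Each corner is then shortened by an amount that depends only on its two slopes and on the mollifier.

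Put $\eta_i=(i+\frac12)t$, and let $\sigma_i$ parametrize the graph of $f_{\eta_i}$ by arclength. On the $i$-th ply, define
$$u(x)=\sigma_i(x_1)+(x_2-\eta_i)\,\sigma_i'(x_1)^\perp .$$
If all slopes are at most $C\theta$ in modulus, then $|f_\eta''|\le C\theta/\rho$, and hence
$$d_u\le Ct\theta/\rho.\tag{5.3}$$

When $t\theta/\rho$ is small, $u$ is injective on each ply. To see this, take a point within $t/2$ of the graph. Its squared distance to $(z_1,f_{\eta_i}(z_1))$ is strictly convex in $z_1$ within distance $t$ of its own abscissa, so the foot of the normal is unique. Different plies have disjoint images, because their midlines are at distance at least $t$ by (5.2).

**A family of polygons of equal length.** Let $M\ge2$ and $Y\ge MT$. For $0\le\eta\le T$ set
$$G_\eta(z_1)=\max\Big\{4Y+M\eta,\ \min\big\{5Y+(2M+1)\eta,\ 7Y+M\eta-p|z_1|\big\}\Big\},\qquad F_\eta=\max\{G_\eta,A_\eta\}.\tag{5.4}$$
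From left to right, the sides of $F_\eta$ have inclinations $-\theta,0,\theta,0,-\theta,0,\theta$. Thus each of the six corners turns by $\pm\theta$. The corners lie at $|z_1|=\xi_1,\xi_2,\xi_3$, where
$$p\xi_1=2Y-(M+1)\eta,\qquad p\xi_2=3Y,\qquad p\xi_3=4Y+(M-\sec\theta)\eta .$$
Their horizontal distances are at least $Y/p$, and $\xi_3\le5Y/p$. All sides move with normal speed at least one.

Let $\mu=20Y/T$, so that $s=10Y/\sin\theta$. The point $R_\theta(s,\eta)$ lies on the last side, with abscissa in $[9Y/p,10Y/p]$. The length of the graph from $z_1=0$ to this point is
$$s-p\eta-(\sec\theta-1)(\xi_1-\xi_2+\xi_3)=s-3Y\tan(\theta/2).\tag{5.5}$$
Here we used $\sec^2\theta-1=p^2$. **This length does not depend on $\eta$.** Moreover,
$$A_\eta\le F_\eta\le11Y\qquad\text{for }|z_1|\le10Y/p.\tag{5.6}$$

**Lemma 5.2 (One generation).** *There is $\mu_0\ge40$ such that, for every $T=Pt$ and $\mu\ge\mu_0$, there is a $(\theta,T,\mu)$-hinge with elastic energy at most $Ct^2\theta^3/\mu$ and crack length at most $2Ps$.*

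*Proof.* Take $M=2$ and $Y=\mu T/20$, and round (5.4) with $\rho=Y/(4p)$. For $\mu_0$ large, the map is injective. By (5.5), all plies have the same length $2\ell\le2s$ between the cross-sections $R_{\pm\theta}(\pm s,\cdot)$. We assign the coordinates $x_1=\pm\ell$ to these sections. Outside them, the plies then fit together as required in Definition 5.1.

Since $A_\eta$ is convex, $f_\eta\ge A_\eta$. Together with (5.6), this places the core in the required triangle. By (5.3), the elastic energy is at most $CTs(t\theta^2/Y)^2\le Ct^2\theta^3/\mu$. ∎

**Lemma 5.3 (Adding a generation).** *Given a $(\theta/2,T',\mu')$-hinge and an integer $n\ge1$, there is a $(\theta,nT',1200\mu')$-hinge made of $6n$ copies of its core and of rigid pieces. If $s$ is its size, the cracks not belonging to these copies have total length at most $2ns$.*

*Proof.* Let $T=nT'$, $M=60\mu'$ and $Y=MT$. Divide the strip into $n$ blocks of thickness $T'$. For $i=0,\dots,n-1$, let the $i$-th block follow the graph of $F_{\eta_i}$, where now $\eta_i=(i+\frac12)T'$. We insert the given hinge at all six corners. Its size satisfies $s'\le2\mu'T'/p$, so insertion is allowed and each block is mapped injectively.

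By (5.1) and (5.5), all blocks have the same material length $2\ell$ between the cross-sections $R_{\pm\theta}(\pm s,\cdot)$. Also,
$$2\ell\le2s-6Y\tan(\theta/2)+6T'\tan(\theta/2)\le2s.$$
The blocks therefore fit together rigidly outside these sections, and the bound on the new cracks follows.

It remains to show that the image $U_i$ of the $i$-th block satisfies
$$U_i\subset\{F_{iT'}(z_1)<z_2<F_{(i+1)T'}(z_1)\}.\tag{5.7}$$
These regions are disjoint, so (5.7) gives injectivity. By (5.6), it also places the new core in its triangle.

Each inserted core lies within horizontal distance $6\mu'T'/p\le Y/(10p)$ and vertical distance $3\mu'T'$ of its corner. Hence
$$|z_2-F_{\eta_i}(z_1)|\le9\mu'T'\le MT'/4\quad\text{on }U_i .\tag{5.8}$$
We also note that $G_{\eta+T'/2}\ge G_\eta+MT'/2$.

▷ *Upper inequality in (5.7).* On the straight parts of the two infinite arms, $z_2<A_{(i+1)T'}(z_1)$. At every other point, $z_2\le G_{\eta_i}(z_1)+MT'/4$. For $|z_1|\le\xi_3$ this is (5.8). For the cores at $\pm\xi_3$ it follows from their vertical extent, since these corners lie at the minimal height of $G_{\eta_i}$. Hence $z_2<G_{(i+1)T'}(z_1)$ at these points.

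▷ *Lower inequality in (5.7).* By (5.8), $z_2>G_{iT'}(z_1)$ on all of $U_i$. We still need $z_2>A_{iT'}(z_1)$.

The corners at $\pm\xi_3$ turn upwards, so their outer faces are the lower ones. Each of these two cores, with its adjacent straight parts, thus lies above the line containing the lower face of the infinite arm. This is the desired inequality there.

All other points satisfy $|z_1|\le\xi_2+Y/(10p)$. With $H=4Y+M\eta_i=A_{\eta_i}(\xi_3)$, they obey
$$A_{iT'}(z_1)\le H-\tfrac9{10}Y<H-\tfrac14Y\le z_2 .\qquad∎$$

**Proposition 5.4.** *There is $C_1\ge1$ with the following property. Let $T=Pt$ with $P$ a power of two, let $\theta\in(0,\pi/3]$, $k\ge1$ and $\psi\ge P^{1/k}$. Then there is a hinge of thickness $T$, turning by $2\theta$, with*
$$\text{size}\le C_1^k\,\frac{T+\psi t}{\theta},\qquad \text{crack length}\le C_1^k\,\frac{\psi T}{\theta},\qquad \text{elastic energy}\le C_1^k\,\frac{Tt\,\theta^3}{\psi}.$$

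*Proof.* If $\psi\ge P$, apply Lemma 5.2 with $\mu=\mu_0\psi/P$.

Otherwise, let $n$ be the power of two in $[\psi,2\psi)$. Since $n\le P\le n^k$, we can write $P=n_1\cdots n_k$ with integers $n_1=n$ and $1\le n_j\le n$. Set
$$T_j=n_1\cdots n_j\,t,\qquad \theta_j=2^{j-k}\theta,\qquad \mu_j=1200^{\,j-1}\mu_0 .$$
We start from the $(\theta_1,T_1,\mu_1)$-hinge of Lemma 5.2 and apply Lemma 5.3 $k-1$ times. The final size is at most $C^kT/\theta$.

The final hinge contains $6^{k-j}T/T_j$ cores of generation $j$. Each contributes new cracks of length at most $Cn\mu_jT_j/\theta_j$, so the total crack length is at most $C^knT/\theta$. Elastic energy is stored only in the first generation. Its total is at most $C6^{k}(P/n)\,t^2\theta^3$. ∎

### 5.2 Conclusion of the proof

**Step 0: reductions.** Let $t=\lfloor N/N_*\rfloor h/N$, and let $N'$ be the power of two with $h\le N't<2h$. Then $N_*\le N'\le4N_*$. Any deformation of a plate with $N'$ plies of thickness $t$ restricts to a deformation of the original plate.

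Replacing $(h,N)$ by $(N't,N')$ increases the asserted bounds by at most a constant factor. This is clear if $N_*=N$. If $N_*<N$, then $N'\ge h/\gamma$, and every term of the new $D(a,n)$ is at most $Cn\gamma h$. After rescaling, we may thus assume that $h=1$ and that $N=1/t$ is a power of two, and prove the bounds with $n=N^{1/k}$ in place of $N_*^{1/k}$.

Bending the intact plate along a circular arc over $|x_1|\le L/2$ is injective and costs at most $C\alpha^2/L$. It remains to achieve the energy $C^kD(a,n)$, where $a=\bar\alpha$ in part 1 and $a=\hat\alpha$ in part 2. Note that $\bar\alpha\le2\hat\alpha$. Set
$$m=\max\big\{n,\ a(\gamma N)^{-1/2},\ n^{1/2}(\gamma N)^{-1/4}\big\},\qquad \Lambda=4000\,C_1^k .$$
Then
$$\gamma m\le D(a,n),\qquad \frac{a^2}{Nm}+\frac{n^2}{Nm^3}\le2\gamma m.\tag{5.9}$$

**Step 1: the outermost generation.** Here we use the polygons of [8]. Let $A_\eta$ be the V with $\theta=\alpha$, and let
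$$\beta_0:=\max\big\{\tfrac43\alpha,\ (C_2\alpha/L)^{1/2}\big\}\le\beta\le\pi/3.$$
For $0\le\eta\le1$, define
$$\xi(\eta)=\frac L{20}+\frac{\eta\tan\alpha}{\sec\beta-\sec\alpha},\qquad F_\eta(z_1)=\max\big\{A_\eta(z_1),\ A_\eta(\xi(\eta))+(\xi(\eta)-|z_1|)\tan\beta\big\}.\tag{5.10}$$
Since $\sec\beta-\sec\alpha\ge c\beta^2$, we can fix $C_2$ so that $\xi\le L/10$. For $C_0$ large, $\beta_0\le\pi/3$.

The graph has three corners, at $0$ and $\pm\xi(\eta)$. Half of each turning angle lies in $[\beta/2,\beta]$. The length of the graph from $z_1=0$ to $R_\alpha(3L/10,\eta)$ is
$$\frac{3L}{10}+(\sec\beta-\sec\alpha)\frac L{20}\le\frac{7L}{20},\tag{5.11}$$
independently of $\eta$.

**Step 2: the case $m\le NL/\Lambda$.** Choose
$$\beta=\max\{\beta_0,\ n/m\}\ \text{ in part 1},\qquad \beta=\max\{\beta_0,\ n/m,\ \Lambda/L\}\ \text{ in part 2}.$$
In part 2 we use the assumption $L\ge C^k$ to ensure $\Lambda\le L$. In both cases $\beta\le\pi/3$ and $\beta\le C^k(a+n/m)$.

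Let $T$ be the largest number $2^{-j}$, $j\ge0$, not exceeding $\beta L/\Lambda$. Since $\beta\ge1/m\ge\Lambda/(NL)$, we have $T\ge t$. Divide the plate into blocks of thickness $T$, and let the block with mid-height $\eta$ follow the graph (5.10). At its three corners, insert the hinges of Proposition 5.4 with $\psi=\beta m\ge n$. Their sizes are at most
$$2C_1^k\,(T/\beta+m/N)\le L/1000,$$
so insertion is allowed.

By (5.1) and (5.11), all blocks have the same material length between the cross-sections $R_{\pm\alpha}(\pm3L/10,\cdot)$, and this length is at most $L$. We centre this interval at $x_1=0$ and continue rigidly on both sides. The resulting map is admissible.

The cracks between blocks have total length at most $(1/T-1)L\le2\Lambda/\beta\le2\Lambda m$. The $3/T$ hinges have total crack length at most $6C_1^km$, and total elastic energy at most $3C_1^k\beta^2/(Nm)$. By (5.9), the energy per unit width is at most $C^k\gamma m\le C^kD(a,n)$.

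In part 2 we have $T=1$. There is then a single block, and the deformation is injective.

**Step 3: the case $m>NL/\Lambda$.** As in [8], we separate all the plies. Take $\beta=\beta_0$ and round (5.10) with $\rho=L/100$. By (5.11), the plies have equal lengths, so the map can be made admissible as in Step 2. By (5.3), its energy per unit width is at most
$$\gamma NL+\frac{C\beta_0^2}{N^2L}\le\Lambda\gamma m+\frac{C\bar\alpha^2}{N^2L}\le C^kD(a,n).$$

For injectivity, we check that the two inner sides in (5.10) move with normal speed at least one. Write $p=\tan\alpha$ and $q=\tan\beta$. The condition is
$$p(p+q)\ge(\sec\beta-\sec\alpha)^2 .$$
Since $\sec\beta-\sec\alpha\le(q^2-p^2)/2$, it suffices that $(q+p)(q-p)^2\le4p$. If $\beta=\frac43\alpha$, this follows from $p\le1$ and $q\le\sqrt3\,p$. Otherwise, the left-hand side is at most $C\beta^2=CC_2\alpha/L$, which is at most $4p$ for $C_0$ large.

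The proof of Theorem 2 is complete. ∎

## References

[1] L. Ambrosio, N. Fusco, D. Pallara. *Functions of Bounded Variation and Free Discontinuity Problems.* Oxford University Press, 2000.

[2] J. Bedrossian, R. V. Kohn. Blister patterns and energy minimization in compressed thin films on compliant substrates. *Comm. Pure Appl. Math.* 68 (2015).

[3] L. A. A. Beex, R. H. J. Peerlings. An experimental and computational study of laminated paperboard creasing and folding. *Int. J. Solids Struct.* 46 (2009), 4192–4207.

[4] H. Ben Belgacem, S. Conti, A. DeSimone, S. Müller. Rigorous bounds for the Föppl–von Kármán theory of isotropically compressed plates. *J. Nonlinear Sci.* 10 (2000).

[5] D. P. Bourne, S. Conti, S. Müller. Energy bounds for a compressed elastic film on a substrate. *J. Nonlinear Sci.* 27 (2017).

[6] A. Chambolle, S. Conti, G. Francfort. Korn–Poincaré inequalities for functions with a small jump set. *Indiana Univ. Math. J.* 65 (2016).

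[7] A. Chambolle, A. Giacomini, M. Ponsiglione. Piecewise rigidity. *J. Funct. Anal.* 244 (2007).

[8] S. Conti, P. Dondl, J. Orlik. Variational modeling of paperboard delamination under bending. *Math. Eng.* 5 (2023), doi:10.3934/mine.2023039; arXiv:2110.08672.

[9] L. C. Evans, R. F. Gariepy. *Measure Theory and Fine Properties of Functions.* CRC Press, 1992. (For the covering, area and coarea theorems used in Section 3.)

[10] M. Friedrich, B. Schmidt. A quantitative geometric rigidity result in SBD. arXiv:1503.06821.

[11] G. Friesecke, R. D. James, S. Müller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. *Comm. Pure Appl. Math.* 55 (2002).

[12] F. John. Rotation and strain. *Comm. Pure Appl. Math.* 14 (1961).

[13] R. V. Kohn, S. Müller. Surface energy and microstructure in coherent phase transitions. *Comm. Pure Appl. Math.* 47 (1994).

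[14] A. Rüland, A. Tribuzio. On the energy scaling behaviour of a singularly perturbed Tartar square. *Arch. Ration. Mech. Anal.* 243 (2022).
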